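\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Question}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\DP}{\mathcal{D}_{\mathcal{P}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\led}{\operatorname{led}}
\newcommand{\dist}{\operatorname{dist}}

\title{Diametral Pairs in Downset Lattices of 2-Dimensional Posets:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two linear extensions of a finite poset form a diametral pair if they disagree on as many pairs of elements as possible. Felsner and Massow determined this maximum, the linear extension diameter, and all diametral pairs for the Boolean lattice and, more generally, for the downset lattice of a 2-dimensional poset~$\cP$. We give a short self-contained proof of their theorem. The classification of the diametral pairs is reduced to one minimal counterexample argument, based on the case of equality in Kleitman's Lemma. We also replace their $O(|\cP|^5)$ algorithm for the diameter by a formula that can be evaluated with $O(|\cP|^3)$ arithmetic operations.
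\end{abstract}

\section{Introduction}

Let $L$ and $M$ be linear extensions of a finite poset $\cP$. An unordered pair of elements on whose order they disagree is a \emph{reversal}, and $\dist(L,M)$ is the number of reversals. The largest possible distance is the \emph{linear extension diameter} $\led(\cP)$, introduced in~\cite{FR}, and a pair attaining it is \emph{diametral}. Computing $\led(\cP)$ is NP-hard~\cite{BM}. We call the pair $L,M$ a \emph{realizer} if every incomparable pair is a reversal, and we call $\cP$ \emph{2-dimensional} if it has a realizer. Chains are thus included. The diametral pairs of a 2-dimensional poset are its realizers.

Felsner and Reuter~\cite{FR} found two linear extensions of the Boolean lattice $B_n$ at distance $2^{2n-2}-(n+1)2^{n-2}$ and conjectured that they are diametral. Felsner and Massow~\cite{FM}, see also~\cite{Massow}, proved this as part of a theorem on the lattice $\DP$ of downsets of an arbitrary 2-dimensional poset $\cP$. They expressed $\led(\DP)$ by a count of pairs of antichains, and they showed that the diametral pairs of $\DP$ are exactly the pairs of reverse lexicographic orders arising from realizers of $\cP$. They also computed $\led(\DP)$ in time $O(|\cP|^5)$. Later work deals with two levels of $B_n$~\cite{FG} and with the proportion of incomparable pairs that can be reversed~\cite{BK}. We know of no other proof of the theorem.

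Here we reprove all three parts. From~\cite{FM} we keep the partition of the pairs of antichains into cubes, the use of Kleitman's Lemma on each cube, and the reverse lexicographic orders. Our derivation of the formula is therefore a condensed form of theirs. What is new replaces their two longest arguments.

The first is the classification. In~\cite{FM} a diametral pair is rebuilt level by level: each downset is placed in a slot among the smaller ones, by analysing and counting the reversals in an auxiliary cube, and downsets of equal size are treated afterwards. We use instead that equality in Kleitman's Lemma makes the two linear extensions depend on disjoint sets of coordinates in every cube. As a result, a smallest violation of the reverse lexicographic rule in one linear extension is also a violation in the other. This forces it to consist of two singletons, for which the rule holds by definition.

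The second is the algorithm. In~\cite{FM} it rests on recursions for the pairs of antichains with connected symmetric difference. We count the reversals directly, by removing the common beginning and the common end of two antichains.

Section~\ref{sec:boolean} proves the one fact about Boolean lattices that we need. Section~\ref{sec:char} contains the formula (Corollary~\ref{cor:formula}) and the classification (Theorems~\ref{thm:revlex} and~\ref{thm:unique}), with $B_n$ as a special case. Section~\ref{sec:comp} contains the algorithm.

\section{Boolean Lattices}\label{sec:boolean}

We view $B_d$ as the cube $\{-1,+1\}^d$ with the coordinatewise order, and write $\E f$ for the average of a real function $f$ on it. We say that $f$ \emph{depends on} a coordinate if changing that coordinate alone changes the value of $f$ at some point.

The following inequality is due to Harris~\cite{Harris} and Kleitman~\cite{Kleitman}. The case of equality was determined by McQuillan and Richter~\cite{MR}; see~\cite{CP} for its history. The usual induction gives both.

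\begin{lemma}[Kleitman's Lemma with equality]\label{lem:kleitman}
Increasing functions $f,g$ on $\{-1,+1\}^d$ satisfy $\E(fg)\ge \E f\,\E g$. Equality holds exactly if there is no coordinate on which both depend.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. Otherwise choose any coordinate, and let $f_\pm,g_\pm$ be the restrictions obtained by setting it to $\pm1$. By induction,
\[
\E(fg)\ \ge\ \tfrac12\bigl(\E f_+\,\E g_+ + \E f_-\,\E g_-\bigr)
\ =\ \E f\,\E g+\tfrac14\,\E(f_+-f_-)\,\E(g_+-g_-).
\]
The last term is nonnegative, and it is positive if both functions depend on the chosen coordinate. If they share no coordinate, they are independent random variables and equality holds.
\end{proof}

\section{Downset Lattices of 2-Dimensional Posets}

We represent each downset of a finite poset $\cP$ by the antichain of its maxima. The elements of $\DP$ are then the antichains of $\cP$, and $A\le B$ means that every element of $A$ is less than or equal to some element of $B$. In particular, $A\subseteq B$ implies $A\le B$. If $\cP$ is an antichain of size $n$, then $\DP=B_n$.

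We write $A-x$ and $A+x$ for deleting and adding an element. The \emph{components} of a subset of $\cP$ are the connected components of its comparability graph. Let $q(\cP)$ be the number of ordered pairs $(A,B)$ of antichains for which $A\sd B$ has at least two components.

\subsection{Characterizing Diametral Pairs}\label{sec:char}

We first bound $\led(\DP)$ for arbitrary $\cP$ and record when the bound is attained. Then we find all pairs of linear extensions that attain it.

As in~\cite{FM}, we partition the ordered pairs $(A,B)$ of antichains into nonempty \emph{classes} $\cC_{D,I}$ according to $D=A\sd B$ and $I=A\cap B$. Fix a class, and let $K_1,\dots,K_d$ be the components of $D$. Let $K_i^{+1}$ be the set of maxima of $K_i$, and let $K_i^{-1}=K_i\setminus K_i^{+1}$. For $\eps\in\{-1,+1\}^d$ put
\[
A_\eps=I\cup K_1^{\eps_1}\cup\dots\cup K_d^{\eps_d}.
\]

\begin{lemma}\label{lem:cube}
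The map $\eps\mapsto(A_\eps,A_{-\eps})$ is a bijection from $\{-1,+1\}^d$ onto $\cC_{D,I}$, and $\eps\le\eps'$ implies $A_\eps\le A_{\eps'}$.
\end{lemma}

\begin{proof}
The set $I$ is an antichain incomparable to all of $D$. So choosing a pair in the class amounts to splitting each $K_i$ into an ordered pair of antichains. Since the class is nonempty, $K_i$ has no chain of three elements, and $(K_i^{+1},K_i^{-1})$ is such a splitting. Since $K_i$ is connected, the only other one is $(K_i^{-1},K_i^{+1})$. Finally, each element of $K_i^{-1}$ lies below an element of~$K_i^{+1}$.
\end{proof}

Let $d\ge1$ and let $L$ be a linear extension of $\DP$. Put $f_L(\eps)=+1$ if $A_{-\eps}<_L A_\eps$, and $f_L(\eps)=-1$ otherwise. By Lemma~\ref{lem:cube} the function $f_L$ is increasing, and $\E f_L=0$ because $f_L(-\eps)=-f_L(\eps)$.

\begin{theorem}\label{thm:bound}
For every finite poset $\cP$, any two linear extensions $L,M$ of $\DP$ satisfy $\dist(L,M)\le q(\cP)/4$. Equality holds if and only if
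\begin{equation}\label{eq:tight}
\text{in no class with $d\ge2$ do $f_L$ and $f_M$ depend on a common coordinate.}\tag{$*$}
\end{equation}
\end{theorem}

\begin{proof}
If $d\le1$, then $A_\eps$ and $A_{-\eps}$ are equal or comparable, so the class contains no reversal. If $d\ge2$, each reversal in the class corresponds to two points $\pm\eps$ at which $f_L\ne f_M$. So the class contains $2^{d-2}\bigl(1-\E(f_Lf_M)\bigr)$ reversals. By Lemma~\ref{lem:kleitman} this is at most a quarter of its size $2^d$, with equality exactly if $f_L$ and $f_M$ share no coordinate. Now sum over the classes.
\end{proof}

We call the pair $L,M$ \emph{tight} if it satisfies \eqref{eq:tight}.

\begin{definition}
For a linear extension $\sigma$ of $\cP$, the \emph{revlex order} $L_\sigma$ puts an antichain $A$ before a different antichain $B$ if $\max_\sigma(A\sd B)\in B$.
\end{definition}

This is a linear order: it sorts the antichains by total weight, where the $k$th element of $\sigma$ has weight $2^k$. It also extends $\DP$. Indeed, if $A<B$, then each element of $A\setminus B$ lies below an element of $B\setminus A$, and hence is not $\max_\sigma(A\sd B)$.

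Given a realizer $\sigma,\tau$ of $\cP$, write $x\prec y$ if $x<_\sigma y$ and $y<_\tau x$. This relation is transitive, and it relates two distinct elements exactly if they are incomparable in $\cP$.

\begin{theorem}\label{thm:revlex}
If $\sigma,\tau$ is a realizer of $\cP$, then $L_\sigma,L_\tau$ is tight.
\end{theorem}

\begin{proof}
Fix a class with $d\ge2$. Let $m=\max_\sigma D$ lie in $K_i$, and let $\max_\tau D$ lie in $K_j$. Both are maxima of their components, so $f_{L_\sigma}(\eps)=\eps_i$ and $f_{L_\tau}(\eps)=\eps_j$. We need $i\ne j$.

Take $x\in D\setminus K_i$. Each $y\in K_i$ satisfies $y\prec x$ or $x\prec y$. Elements of different kinds are incomparable in $\cP$, by the transitivity of $\prec$. As $K_i$ is connected and $x\prec m$, we get $x\prec y$ for all $y\in K_i$. Thus $x$ is $\tau$-larger than all of $K_i$, and $j\ne i$.
\end{proof}

\begin{corollary}\label{cor:formula}
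If $\cP$ is 2-dimensional, then $\led(\DP)=q(\cP)/4$, and the diametral pairs of $\DP$ are the tight pairs.
\end{corollary}

For example, let $\cP$ be a disjoint union of chains of sizes $n_1,\dots,n_w$, with $n$ elements in total. There are $N=\prod_i(n_i+1)$ antichains, and each of them differs from exactly $N-n-1$ others on at least two chains. Hence $\led(\DP)=N(N-n-1)/4$. Chains of size one give $N=2^n$ and
\[
\led(B_n)=2^{2n-2}-(n+1)2^{n-2}.
\]

We now prove the converse of Theorem~\ref{thm:revlex}. It needs no assumption on the dimension. We only use coordinates that belong to one-element components $\{x\}$ of $A\sd B$. For $x\in A$, changing such a coordinate turns $(A,B)$ into $(A-x,B+x)$.

\begin{theorem}\label{thm:unique}
Let $L,M$ be a tight pair of linear extensions of $\DP$. Let $\sigma$ and $\tau$ be the linear extensions of $\cP$ given by the order of the singletons in $L$ and in $M$. Then $\sigma,\tau$ is a realizer of $\cP$, and $L=L_\sigma$ and $M=L_\tau$.
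\end{theorem}

\begin{proof}
Let $x,y$ be incomparable. If $\{y\}$ preceded $\{x\}$ in both $L$ and $M$, then passing from $(\{x\},\{y\})$ to $(\emptyset,\{x,y\})$ would change both $f_L$ and $f_M$, contrary to \eqref{eq:tight}. So $\sigma,\tau$ is a realizer.

Call a pair $(A,B)$ of distinct antichains an \emph{$L$-violation} if $\max_\sigma(A\sd B)\in B$ and yet $B<_L A$. Define \emph{$M$-violations} in the same way, using $\tau$ and $M$. We must show that there are none. Otherwise choose a violation $(A,B)$, of either kind, with $|A|+|B|$ minimum. By symmetry we may assume that it is an $L$-violation. Put $m=\max_\sigma(A\sd B)$.

\medskip\noindent
\emph{Step 1: $m=\min_\sigma B$, and hence $B\setminus A=\{m\}$.}
Suppose that $z\in B$ and $z<_\sigma m$. Then $m$ is also the $\sigma$-maximum of $A\sd(B-z)$, and $B-z<_L B<_L A$. So $(A,B-z)$ is a smaller violation, which is impossible.

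\medskip\noindent
\emph{Step 2: $A<_M B$.}
Let $X$ consist of the elements of $A\setminus B$ that are incomparable to $m$. The other elements of $A\setminus B$ lie below $m$, being $\sigma$-smaller. Hence $A\setminus X\le B$, and $X\neq\emptyset$ because $B<_L A$. By Step~1, each $x\in X$ is a one-element component of $A\sd B$. In particular, the class of $(A,B)$ has $d\ge2$.

For $x\in X$, the $\sigma$-maximum of $(A-x)\sd B$ is still $m$, so minimality gives
\[
A-x\ <_L\ B\ <_L\ B+x .
\]
Since $B<_L A$, this shows that $f_L$ depends on the coordinate of each $x\in X$. By \eqref{eq:tight}, $f_M$ depends on none of these coordinates. So $M$ compares $A$ with $B$ as it compares $A\setminus X$ with $B\cup X$. But $A\setminus X\le B<B\cup X$, and therefore $A<_M B$.

\medskip\noindent
\emph{Step 3: $A$ and $B$ are singletons.}
Put $a=\max_\tau(A\sd B)$. The elements of $X$ are incomparable to $m$ and $\sigma$-smaller, hence $\tau$-larger than $m$. Thus $a\ne m$, and so $a\in A$. By Step~2, $(B,A)$ is an $M$-violation. It has minimum size, so Step~1 applies to it and gives $a=\min_\tau A$ and $A\setminus B=\{a\}$. On the antichain $A$ the orders $\sigma$ and $\tau$ are opposite. Hence
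\[
\max\nolimits_\sigma A\ =\ a\ <_\sigma\ m\ =\ \min\nolimits_\sigma B .
\]
So $A$ and $B$ are disjoint, which means $A=\{a\}$ and $B=\{m\}$.

\medskip
By the definition of $\sigma$, the relation $a<_\sigma m$ now says $A<_L B$, a contradiction.
\end{proof}

Corollary~\ref{cor:formula} and Theorems~\ref{thm:revlex} and~\ref{thm:unique} complete the classification: \emph{for 2-dimensional $\cP$, the diametral pairs of $\DP$ are exactly the pairs $L_\sigma,L_\tau$ where $\sigma,\tau$ is a realizer of~$\cP$.} For $B_n$ this means that $\sigma$ is any permutation of the atoms and $\tau$ is its reverse.

\subsection{Computing the Linear Extension Diameter}\label{sec:comp}

Let $\cP$ be 2-dimensional with $n$ elements. A realizer $\sigma,\tau$ can be found in time $O(n^2)$~\cite{MS}. The antichains of $\cP$ are the chains of $\prec$, and we write each of them as a $\prec$-increasing list. Such a list increases in $\sigma$ and decreases in $\tau$. We define three matrices with rows and columns indexed by $\cP$.
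\begin{itemize}
\item $c(x,y)$ is the number of antichains with first element $x$ and last element~$y$.
\item For $y<_\tau x$, $\ell(x,y)$ is the number of antichains all of whose elements $u$ satisfy $u\prec x$ and $u\prec y$. All other entries are $0$.
\item For $x<_\sigma y$, $r(x,y)$ is the number of antichains all of whose elements $w$ satisfy $x\prec w$ and $y\prec w$. All other entries are $0$.
\end{itemize}
The empty antichain is counted in $\ell$ and $r$.

\begin{theorem}\label{thm:compute}
For a 2-dimensional poset $\cP$ with $n$ elements,
\[
\led(\DP)=\sum_{a,b,a',b'\in\cP}\ell(a,b)\,c(a,a')\,c(b,b')\,r(a',b').
\]
This number can be computed with $O(n^3)$ arithmetic operations on integers of $O(n)$ bits.
\end{theorem}

\begin{proof}
Since $L_\sigma,L_\tau$ is diametral, we have to count the pairs $(A,B)$ with $\max_\tau(A\sd B)\in A$ and $\max_\sigma(A\sd B)\in B$. In such a pair neither set contains the other. So splitting off the longest common prefix $U$ and the longest common suffix $W$ of the two lists gives
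\[
A=U\,A_0\,W,\qquad B=U\,B_0\,W,
\]
where $A_0$ and $B_0$ are nonempty, with distinct first elements $a,b$ and distinct last elements $a',b'$, respectively. For any two lists of this form,
\[
\max\nolimits_\tau(A\sd B)=\max\nolimits_\tau\{a,b\}
\quad\text{and}\quad
\max\nolimits_\sigma(A\sd B)=\max\nolimits_\sigma\{a',b'\}.
\]
Hence the pair is counted exactly if $b<_\tau a$ and $a'<_\sigma b'$. Given such $a,b,a',b'$, the transitivity of $\prec$ lets us choose $U$, $A_0$, $B_0$ and $W$ independently. The numbers of choices are the four factors in the formula.

The matrices are obtained by the standard recursion for counting chains, which underlies the counting of antichains in~\cite{Steiner,FM}. We have $c(x,x)=1$ and $c(x,y)=\sum_{z\prec y}c(x,z)$ for $y\ne x$, which we evaluate in $\sigma$-order of $y$. For $y<_\tau x$ we have $\ell(x,y)=1+\sum_{u\prec x,y}\sum_t c(t,u)$, and $r$ is analogous. With the row and column sums of $c$ stored, each entry takes $O(n)$ operations. Finally, the formula equals $\sum_{a,b}\ell(a,b)\,(c\,r\,c^{\mathsf T})(a,b)$, which needs two matrix products.
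\end{proof}

\section{Open Problems}

By Theorems~\ref{thm:bound}, \ref{thm:revlex} and~\ref{thm:unique}, the bound $\led(\DP)\le q(\cP)/4$ is attained if and only if $\cP$ is 2-dimensional. In higher dimension, therefore, some class always falls short of its share of reversals, and our argument does not apply. This leaves the following problem of Felsner and Massow~\cite{FM}.

\begin{open}
What are the diametral pairs of $\DP$ when $\cP$ is not 2-dimensional, and how hard is it to compute their distance?
\end{open}

\end{document}
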